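\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\bD{\mathbb{D}}
\newcommand\bH{\mathbb{H}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}

\begin{document}

\title[Splitting the propagator]{A short proof of the $L_q(L_p)$-theorem for
parabolic pseudo-differential equations: splitting the propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of I.~Kim, K.-H.~Kim and S.~Lim. It states
that the equation
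$$
u_t=\cA(t)u-\lambda u+f,\qquad (t,x)\in\fR^{d+1},
$$
is uniquely solvable, with maximal regularity in $L_q(\fR,L_p)$, for all
$\lambda>0$ and $p,q\in(1,\infty)$. Here $\cA(t)$ has an elliptic symbol of any
order $\gamma>0$, which is measurable in $t$ and has $\lfloor d/2\rfloor+1$
derivatives in $\xi$. We cut the propagator in two at a dyadic time and apply
one half to $f$ and the other to a test function. Mihlin's theorem in $x$ and
the Fefferman--Stein maximal inequality in $t$ then give the estimate for all
exponents at once, without any kernel bound.
\end{abstract}

\maketitle

\section{Introduction}

When the coefficients of a parabolic equation are only measurable in time, the
Fourier transform in $t$ is not available, and mixed-norm estimates are
usually derived from the theory of singular integrals. Krylov \cite{Kr} did
this for second-order equations. I.~Kim, K.-H.~Kim and S.~Lim \cite{KKL}
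extended his method to
\begin{equation}\label{eqn}
u_t=\cA(t)u-\lambda u+f,\qquad (t,x)\in\fR^{d+1},
\end{equation}
where $\cA(t)$ is an elliptic pseudo-differential operator of order $\gamma>0$
with symbol $\psi(t,\xi)$. Their main theorem gives the unique solvability of
\eqref{eqn} together with the bound
\begin{equation}\label{est}
\|u_t\|_{L_q(\fR,L_p)}+\|(-\Delta)^{\gamma/2}u\|_{L_q(\fR,L_p)}
+\lambda\|u\|_{L_q(\fR,L_p)}\leq N\|f\|_{L_q(\fR,L_p)}.
\end{equation}

The purpose of this note is to prove that theorem, under the same hypotheses,
by a much shorter argument. Write $\Lambda=(-\Delta)^{\gamma/2}$, and let
$U(t,s)$ be the propagator of $\cA$. The heart of \eqref{est} is a bound for
the integral of $(\Lambda U(t,s)f(s),g(t))$ over $s<t$, where $g$ is a test
function. For any $r$ between $s$ and $t$,
\begin{equation}\label{split}
\big(\Lambda U(t,s)f(s),\,g(t)\big)
=\big(\Lambda^{1/2}U(r,s)f(s),\ \Lambda^{1/2}U(t,r)^*g(t)\big).
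\end{equation}
We take $r$ from a dyadic grid whose mesh $h$ is comparable to $t-s$. Once $s$
and $h$ are fixed, there are at most five possible values of $r$, so the first
factor has essentially lost its dependence on $t$. For fixed $s$ these factors
form a square function of the single function $f(s)$, which Mihlin's theorem
controls. The same holds for the second factor and $g(t)$. What remains is a
sum of plain averages in time, and the inequality $2ab\leq a^2+b^2$ bounds it
by maximal functions.

We now compare this with earlier proofs. The one in \cite{KKL} constructs a
filtration of $\fR^{d+1}$ adapted to $\gamma$. It proves three integral bounds
for the kernel of $\Lambda U(t,s)$, using a fractional-derivative lemma from
\cite{KKLbmo}, where the case $p=q$ had been treated by a BMO estimate. It then
starts from an $L_2$-bound and applies the Calder\'on--Zygmund theorem twice,
first in $(t,x)$ and then in $t$ with operator-valued kernels, each time
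followed by a passage to the adjoint equation. None of these steps occurs
below. Choi and Kim \cite{CK} obtain weighted versions from kernel bounds and
sharp function estimates, with more derivatives of the symbol. The recent
elementary approach of Egert, Giesselmann and Hoffmann \cite{EGH} concerns
time-independent generators of real contraction semigroups and does not cover
\eqref{eqn}.

The closest work is that of Gallarati and Veraar \cite{GV}, who also avoid
H\"ormander's condition in time and use square functions on both sides. They
write the kernel as a product of three factors, the middle one being an
evolution family that depends on both $t$ and $s$. They therefore need an
$H^\infty$-calculus for the outer factors and the $R$-boundedness of a family
of integral operators built from the middle one. The latter is established in
\cite{GLV} by weighted estimates, factorization and extrapolation. In
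\eqref{split} there is no middle factor, so this step disappears.

Our ingredients have precedents. For a time-independent operator on $L_p$,
Le~Merdy \cite{LM} showed that square function estimates for the operator and
its adjoint imply $R$-sectoriality. Dyadic decompositions of $\{s<t\}$ combined
with a factorization of the propagator are familiar from Strichartz estimates;
see Keel and Tao \cite{KT}, Christ and Kiselev \cite{ChK}, and Foschi
\cite{Fo}. Lemma \ref{lem avg} is an explicit form of the known
$\ell_2$-boundedness of averaging operators; compare \cite{NVW,GLV}. What we
have not seen elsewhere is the use of \eqref{split} at grid times to handle
measurable dependence on $t$.

Besides Khintchine's inequality and basic facts on function spaces, we quote
two classical results. One is Mihlin's theorem on $\fR^d$, which \cite{KKL}
uses as well. The other is the Fefferman--Stein maximal inequality on $\fR$,
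which for $p=q$ is just the Hardy--Littlewood theorem. The general kernel
criteria that serve as tools in \cite{KKL}, including the weak $(1,1)$ bound,
are neither used nor reproved.

Section \ref{sec main} contains the statements. Section \ref{sec aux} recalls
the two classical results and proves two lemmas. The bilinear estimate is
proved in Section \ref{sec bil}, and the solvability theorem in Section
\ref{sec sol}.

Our notation is as follows. Functions are complex-valued, $L_p=L_p(\fR^d)$ and
$p'=p/(p-1)$. The norms of $L_p$ and $L_q(\fR,L_p)$ are abbreviated to
$\|\cdot\|_p$ and $\|\cdot\|_{q,p}$. We put $(v,w)=\int_{\fR^d}v\bar w\,dx$ and
$f(t)=f(t,\cdot)$. The Fourier transform in $x$ is $\hat v=\cF v$, and
$T_mv=\cF^{-1}(m\hat v)$ is the operator with symbol $m$. Thus
$T_m^*=T_{\bar m}$, and $\Lambda$ and $\Lambda^{1/2}$ have symbols
$|\xi|^\gamma$ and $|\xi|^{\gamma/2}$. We set
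$$
n=\lfloor d/2\rfloor+1,\qquad \bD=\{2^k:k\in\bZ\}.
$$
Derivatives in $\xi$ are taken on $\fR^d\setminus\{0\}$ and may be classical or
weak. The letter $N$ denotes constants that depend at most on
$d,p,q,\gamma,\kappa$.

\section{Main results}\label{sec main}

Let $\cA(t)=T_{\psi(t,\cdot)}$. The following hypothesis, which is that of
\cite{KKL}, is in force throughout.

\begin{assumption}\label{as}
The function $\psi$ is measurable on $\fR\times\fR^d$, and there are
$\gamma,\kappa>0$ such that, for $t\in\fR$, $\xi\neq0$ and $|\alpha|\leq n$,
$$
\Re[\psi(t,\xi)]\leq-\kappa|\xi|^\gamma,\qquad
|D^\alpha_\xi\psi(t,\xi)|\leq\kappa^{-1}|\xi|^{\gamma-|\alpha|}.
$$
\end{assumption}

For $s\leq t$ define
$$
E(t,s,\xi)=\exp\Big(\int_s^t\psi(\tau,\xi)\,d\tau\Big),\qquad
U(t,s)=T_{E(t,s,\cdot)}.
$$
Let $\cS_0$ be the set of $v$ with $\hat v\in C_0^\infty(\fR^d\setminus\{0\})$.
Let $\cD$ be the linear span of the products $a(t)v(x)$ with
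$a\in C_0^\infty(\fR)$ and $v\in\cS_0$. For $f,g\in\cD$ and $s\leq r\leq t$,
identity \eqref{split} follows from Parseval's identity, because
$E(t,s,\xi)=E(t,r,\xi)E(r,s,\xi)$.

\begin{thm}\label{thm bil}
Let $p,q\in(1,\infty)$. For all $f,g\in\cD$,
$$
\iint_{s<t}\big|\big(\Lambda U(t,s)f(s),g(t)\big)\big|\,ds\,dt
\leq N\|f\|_{q,p}\|g\|_{q',p'}.
$$
\end{thm}

Let $H^\gamma_p=(1-\Delta)^{-\gamma/2}L_p$. This space consists of the
$v\in L_p$ with $\Lambda v\in L_p$, and $\|v\|_p+\|\Lambda v\|_p$ is an
equivalent norm on it (see \cite[Chapter 6]{BL}). As in \cite{KKL}, solutions
are sought in the Banach space $\bH^{1,\gamma}_{q,p}$ of all
$u\in L_q(\fR,H_p^\gamma)$ whose distributional derivative $u_t$ lies in
$L_q(\fR,L_p)$. Its norm is $\|u\|_{q,p}+\|u_t\|_{q,p}+\|\Lambda u\|_{q,p}$.

From Theorem \ref{thm bil} we deduce the main theorem of \cite{KKL} (Theorem
2.4 of the arXiv version).

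\begin{thm}[Kim--Kim--Lim]\label{thm main}
Let $p,q\in(1,\infty)$, $\lambda>0$ and $f\in L_q(\fR,L_p)$. Equation
\eqref{eqn} has exactly one solution $u\in\bH^{1,\gamma}_{q,p}$, and this
solution satisfies \eqref{est} with $N=N(d,p,q,\gamma,\kappa)$.
\end{thm}

\begin{remark}
Since $N$ does not depend on $\lambda$, we may fix $u\in\bH^{1,\gamma}_{q,p}$,
define $f$ by \eqref{eqn}, and let $\lambda\downarrow0$. This gives the a
priori estimate for $\lambda=0$ as well:
$\|u_t\|_{q,p}+\|\Lambda u\|_{q,p}\leq N\|u_t-\cA u\|_{q,p}$.
\end{remark}

\section{Auxiliary results}\label{sec aux}

In this section $p,q\in(1,\infty)$. We begin with the two quoted results. For
the first, see \cite[Theorem 2.5]{Ho} or \cite[Theorem 6.1.6]{BL}.

\begin{thm}[Mihlin--H\"ormander]\label{mihlin}
If $|\xi|^{|\alpha|}|D^\alpha m(\xi)|\leq K$ for $\xi\neq0$ and
$|\alpha|\leq n$, then $\|T_mv\|_p\leq N(d,p)K\|v\|_p$.
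\end{thm}

Let $M$ be the centered maximal operator in time,
$$
Ma(t)=\sup_{\rho>0}\frac1{2\rho}\int_{t-\rho}^{t+\rho}|a(s)|\,ds.
$$
On functions of $(t,x)$ it acts for each fixed $x$.

\begin{thm}[Fefferman--Stein \cite{FS}]\label{fs}
$\|MF\|_{q,p}\leq N(p,q)\|F\|_{q,p}$ for all $F\in L_q(\fR,L_p)$.
\end{thm}

In \cite{FS} this is stated with $\ell_p$ in place of $L_p$. That covers
functions which are constant in $x$ on the cubes of a grid. The general case
follows from the density of such functions and Fatou's lemma.

Our first lemma involves only the space variable.

\begin{lemma}\label{lem sq}
(i) $\|U(t,s)v\|_p\leq N\|v\|_p$ for all $s\leq t$ and $v\in L_p$.

(ii) Let $(h_j,s_j,t_j)$ be countably many triples with $h_j\in\bD$ and
$t_j-s_j\geq h_j$. Suppose that each $h\in\bD$ occurs at most five times among
the $h_j$. Then, for $v\in\cS_0$,
$$
\Big\|\Big(\sum_jh_j\,|\Lambda^{1/2}U(t_j,s_j)v|^2\Big)^{1/2}\Big\|_p
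\leq N\|v\|_p.
$$
The same holds with $U(t_j,s_j)^*$ in place of $U(t_j,s_j)$.
\end{lemma}

\begin{proof}
Let $|\alpha|\leq n$, $\Psi(\xi)=\int_s^t\psi(\tau,\xi)\,d\tau$ and
$z=(t-s)|\xi|^\gamma$. By Assumption \ref{as}, $\Re[\Psi]\leq-\kappa z$ and
$|\xi|^{|\beta|}|D^\beta\Psi|\leq\kappa^{-1}z$ for $|\beta|\leq n$. The
derivative $D^\alpha e^\Psi$ is a linear combination of terms
$e^\Psi D^{\beta_1}\Psi\cdots D^{\beta_l}\Psi$ with
$\beta_1+\dots+\beta_l=\alpha$ and $l\leq n$. Hence
\begin{equation}\label{symbol}
|\xi|^{|\alpha|}|D^\alpha_\xi E(t,s,\xi)|
\leq N(1+z)^ne^{-\kappa z}\leq Ne^{-\kappa(t-s)|\xi|^\gamma/2},
\end{equation}
and Theorem \ref{mihlin} gives (i).

In (ii) we may assume, by monotone convergence, that there are finitely many
triples. Put $m_j(\xi)=(h_j|\xi|^\gamma)^{1/2}E(t_j,s_j,\xi)$. By
\eqref{symbol} and Leibniz's rule,
$$
\sum_j|\xi|^{|\alpha|}|D^\alpha m_j(\xi)|
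\leq N\sum_{h\in\bD}(h|\xi|^\gamma)^{1/2}e^{-\kappa h|\xi|^\gamma/2}\leq N.
$$
In the last step we used $y^{1/2}e^{-\kappa y/2}\leq N\min(y^{1/2},y^{-1/2})$
and summed two geometric series. Thus Theorem \ref{mihlin} applies to
$\sum_j\varepsilon_jm_j$, uniformly in the signs $\varepsilon_j=\pm1$. Let
$\mathbb{E}$ denote the average over all choices of signs. Khintchine's
inequality,
$(\sum_j|c_j|^2)^{p/2}\leq N(p)\,\mathbb{E}|\sum_j\varepsilon_jc_j|^p$, yields
$$
\int_{\fR^d}\Big(\sum_j|T_{m_j}v|^2\Big)^{p/2}dx
\leq N\,\mathbb{E}\Big\|\sum_j\varepsilon_jT_{m_j}v\Big\|_p^p
\leq N\|v\|_p^p.
$$
For the adjoints, replace $m_j$ by $\bar m_j$.
\end{proof}

Our second lemma involves only the time variable.

\begin{lemma}\label{lem avg}
Let $a_h,b_h$, $h\in\bD$, be nonnegative measurable functions on $\fR$ such
that $a=(\sum_ha_h^2)^{1/2}$ and $b=(\sum_hb_h^2)^{1/2}$ are finite almost
everywhere. Then
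$$
\sum_{h\in\bD}\frac1h\iint_{|t-s|<6h}a_h(s)b_h(t)\,ds\,dt
\leq6\int_{\fR}(a\,Mb+b\,Ma)\,dt.
$$
\end{lemma}

\begin{proof}
With the convention $0/0=0$, the arithmetic-geometric mean inequality gives
$$
2a_h(s)b_h(t)\leq\frac{a_h(s)^2}{a(s)}\,b(t)+\frac{b_h(t)^2}{b(t)}\,a(s).
$$
Since $h^{-1}\int_{|t-s|<6h}b(t)\,dt\leq12Mb(s)$, the first term on the right
contributes at most
$$
12\int_{\fR}\sum_{h\in\bD}\frac{a_h(s)^2}{a(s)}\,Mb(s)\,ds
=12\int_{\fR}a\,Mb\,ds.
$$
By symmetry, the second contributes at most $12\int_{\fR}b\,Ma\,dt$.
\end{proof}

\section{Proof of Theorem \ref{thm bil}}\label{sec bil}

For $h\in\bD$ define the following Borel functions of time and space:
\begin{align*}
F_h(s,\cdot)&=\Big(\sum_{r\in h\bZ,\ h\leq r-s\leq5h}
h\,|\Lambda^{1/2}U(r,s)f(s)|^2\Big)^{1/2},\\
G_h(t,\cdot)&=\Big(\sum_{r\in h\bZ,\ h\leq t-r\leq5h}
h\,|\Lambda^{1/2}U(t,r)^*g(t)|^2\Big)^{1/2}.
\end{align*}
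Each sum has at most five terms. Put $F=(\sum_hF_h^2)^{1/2}$ and
$G=(\sum_hG_h^2)^{1/2}$. Lemma \ref{lem sq}(ii), applied at each fixed time,
shows that
\begin{equation}\label{FG}
\|F(s)\|_p\leq N\|f(s)\|_p,\qquad\|G(t)\|_{p'}\leq N\|g(t)\|_{p'}.
\end{equation}

Given $s<t$, choose $h\in\bD$ with $3h\leq t-s<6h$. The interval $[s+h,t-h]$
has length at least $h$, so it contains a point $r\in h\bZ$. Both $r-s$ and
$t-r$ lie in $[h,5h]$. Hence \eqref{split} gives
$$
\big|\big(\Lambda U(t,s)f(s),g(t)\big)\big|
\leq\frac1h\int_{\fR^d}F_h(s,x)G_h(t,x)\,dx.
$$
We integrate over $s<t$. Then we use Lemma \ref{lem avg} for almost every $x$,
H\"older's inequality, and finally Theorem \ref{fs} and \eqref{FG}:
\begin{align*}
&\iint_{s<t}\big|\big(\Lambda U(t,s)f(s),g(t)\big)\big|\,ds\,dt\\
&\qquad\leq\int_{\fR^d}\sum_{h\in\bD}\frac1h
\iint_{|t-s|<6h}F_h(s,x)G_h(t,x)\,ds\,dt\,dx\\
&\qquad\leq6\int_{\fR^{d+1}}(F\,MG+G\,MF)\,dt\,dx\\
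&\qquad\leq6\|F\|_{q,p}\|MG\|_{q',p'}+6\|MF\|_{q,p}\|G\|_{q',p'}\\
&\qquad\leq N\|f\|_{q,p}\|g\|_{q',p'}.
\end{align*}
This is the required bound. \qed

\section{Proof of Theorem \ref{thm main}}\label{sec sol}

It remains to justify Duhamel's formula.

\smallskip
\textbf{Part 1} (density). An element of $L_{p'}$ that annihilates $\cS_0$ is a
polynomial, hence zero. So $\cS_0$ is dense in $L_p$. It is also dense in
$H_p^\gamma$, since $(1-\Delta)^{\gamma/2}\cS_0=\cS_0$. In particular $\cD$ is
dense in $L_q(\fR,L_p)$, and likewise in $L_{q'}(\fR,L_{p'})$.

The class $\cD$ is dense in $\bH^{1,\gamma}_{q,p}$ too. Indeed, by cutting off
and mollifying in $t$, it suffices to approximate
$\int\zeta(t-s)u(s)\,ds$, where $\zeta\in C_0^\infty(\fR)$ and
$u\in C_0^\infty(\fR,H_p^\gamma)$. The Riemann sums of this integral converge
in $\bH^{1,\gamma}_{q,p}$. In each sum, the finitely many values $u(s_i)$ can
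be approximated in $H_p^\gamma$ by elements of $\cS_0$.

\smallskip
\textbf{Part 2} (two bounded operators). Theorem \ref{mihlin}, applied to
$\psi(t,\xi)|\xi|^{-\gamma}$, gives
\begin{equation}\label{A}
\|\cA(t)v\|_p\leq N\|\Lambda v\|_p,\qquad v\in H_p^\gamma.
\end{equation}
For $v\in\cS_0$, the $L_p$-valued maps $t\mapsto\cA(t)v$ and
$(t,s)\mapsto U(t,s)v$ are weakly measurable by Parseval's identity, and hence
measurable because $L_p$ is separable. By density the same is true for
$v\in H^\gamma_p$ and $v\in L_p$, respectively. We may therefore define
$$
\cL u=u_t-\cA u+\lambda u,\qquad
\cR f(t)=\int_{-\infty}^te^{-\lambda(t-s)}U(t,s)f(s)\,ds.
$$
By \eqref{A}, $\cL$ is bounded from $\bH^{1,\gamma}_{q,p}$ to $L_q(\fR,L_p)$.
By Lemma \ref{lem sq}(i) and Young's inequality in $t$,
\begin{equation}\label{R}
\lambda\|\cR f\|_{q,p}\leq N\|f\|_{q,p},\qquad f\in L_q(\fR,L_p).
\end{equation}

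\smallskip
\textbf{Part 3} (uniqueness). Let $u\in\cD$, and fix $t$ and $\xi\neq0$. The
function
$$
s\mapsto e^{-\lambda(t-s)}E(t,s,\xi)\hat u(s,\xi)
$$
is Lipschitz on $(-\infty,t]$ and vanishes near $-\infty$. Its derivative is
$e^{-\lambda(t-s)}E(t,s,\xi)\widehat{\cL u}(s,\xi)$ almost everywhere.
Integrating in $s$, we find $u=\cR\cL u$. By Parts 1 and 2 this identity
extends to all $u\in\bH^{1,\gamma}_{q,p}$. So $\cR f$ is the only possible
solution of \eqref{eqn}.

\smallskip
\textbf{Part 4} (existence and the estimate). First let $f\in\cD$ and
$u=\cR f$. Since $\Lambda f\in\cD$, both $u$ and $\Lambda u=\cR\Lambda f$ lie
in $L_q(\fR,L_p)$. The function
$$
\hat u(t,\xi)=\int_{-\infty}^te^{-\lambda(t-s)}E(t,s,\xi)\hat f(s,\xi)\,ds
$$
is bounded and vanishes for $\xi$ outside a compact subset of
$\fR^d\setminus\{0\}$. It is locally absolutely continuous in $t$, with
$\hat u_t=(\psi-\lambda)\hat u+\hat f$. Thus \eqref{eqn} holds in the sense of
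distributions, and \eqref{A} shows that $u\in\bH^{1,\gamma}_{q,p}$.

Since $e^{-\lambda(t-s)}\leq1$ for $s<t$, Theorem \ref{thm bil} gives
$$
\Big|\int_{\fR}(\Lambda u(t),g(t))\,dt\Big|\leq N\|f\|_{q,p}\|g\|_{q',p'},
\qquad g\in\cD.
$$
By Part 1 this means that $\|\Lambda u\|_{q,p}\leq N\|f\|_{q,p}$. The term
$\lambda\|u\|_{q,p}$ is bounded by \eqref{R}, and then $\|u_t\|_{q,p}$ is
bounded by \eqref{eqn} and \eqref{A}. This proves \eqref{est} for $f\in\cD$.

For general $f\in L_q(\fR,L_p)$, take $f_k\in\cD$ with $\|f_k-f\|_{q,p}\to0$.
By \eqref{est}, the sequence $\cR f_k$ is Cauchy in $\bH^{1,\gamma}_{q,p}$. Its
limit $u$ satisfies \eqref{est}, and $\cL u=f$ because $\cL$ is continuous.
\qed

\begin{thebibliography}{99}

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction},
Springer, 1976.

\bibitem{CK}
J.-H.~Choi and I.~Kim, \emph{A weighted $L_p$-regularity theory for parabolic
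partial differential equations with time-measurable pseudo-differential
operators}, arXiv:2205.12463.

\bibitem{ChK}
M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{EGH}
M.~Egert, J.~Giesselmann, and M.~Hoffmann, \emph{Quantitative maximal
$L^p$-regularity for generators of real contraction semigroups},
arXiv:2610.23357.

\bibitem{FS}
C.~Fefferman and E.~M.~Stein, \emph{Some maximal inequalities}, Amer. J. Math.
\textbf{93} (1971), 107--115.

\bibitem{Fo}
D.~Foschi, \emph{Inhomogeneous Strichartz estimates}, J. Hyperbolic Differ.
Equ. \textbf{2} (2005), 1--24.

\bibitem{GLV}
C.~Gallarati, E.~Lorist, and M.~Veraar, \emph{On the $\ell^s$-boundedness of a
family of integral operators}, Rev. Mat. Iberoam. \textbf{32} (2016),
1277--1294; arXiv:1410.6657.

\bibitem{GV}
C.~Gallarati and M.~Veraar, \emph{Maximal regularity for non-autonomous
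equations with measurable dependence on time}, Potential Anal. \textbf{46}
(2017), 527--567; arXiv:1410.6394.

\bibitem{Ho}
L.~H\"ormander, \emph{Estimates for translation invariant operators in $L^p$
spaces}, Acta Math. \textbf{104} (1960), 93--140.

\bibitem{KT}
M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math.
\textbf{120} (1998), 955--980.

\bibitem{KKLbmo}
I.~Kim, K.-H.~Kim, and S.~Lim, \emph{Parabolic BMO estimates for
pseudo-differential operators of arbitrary order}, J. Math. Anal. Appl.
\textbf{427} (2015), 557--580.

\bibitem{KKL}
I.~Kim, K.-H.~Kim, and S.~Lim, \emph{An $L_q(L_p)$-theory for parabolic
pseudo-differential equations: Calder\'on-Zygmund approach}, Potential Anal.
\textbf{45} (2016), 463--483.

\bibitem{Kr}
N.~V.~Krylov, \emph{On the Calder\'on-Zygmund theorem with applications to
parabolic equations}, Algebra i Analiz \textbf{13} (2001), no.~4, 1--25.

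\bibitem{LM}
C.~Le~Merdy, \emph{A sharp equivalence between $H^\infty$ functional calculus
and square function estimates}, J. Evol. Equ. \textbf{12} (2012), 789--800;
arXiv:1111.3719.

\bibitem{NVW}
J.~van Neerven, M.~Veraar, and L.~Weis, \emph{On the $R$-boundedness of
stochastic convolution operators}, Positivity \textbf{19} (2015), 355--384;
arXiv:1404.3353.

\end{thebibliography}

\end{document}
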